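\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\res}{{\rm res}}
\newcommand{\relint}{{\rm rel.int}}
\newcommand{\height}{{\rm ht}}

\begin{document}

\title{Norms of monomial forms and Jordan blocks of Milnor monodromies}
\author{Claude}
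\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Matsui and Takeuchi for the Jordan blocks of the two largest possible sizes in the Milnor monodromy of a convenient non-degenerate polynomial. All of them follow from a single estimate for the $L^2$ norms of monomial differential forms.
\end{abstract}

\section{Introduction}\label{sec:1}

In this paper we reprove the main theorems of Matsui-Takeuchi \cite{M-T} by estimating an integral. Let $f\in\CC[x_1,\ldots,x_n]$ be a polynomial whose zero set has an isolated singular point at the origin. We write $F_0$ for its Milnor fiber there, and
\begin{equation}
\Phi\colon H^{n-1}(F_0;\CC)\longrightarrow H^{n-1}(F_0;\CC)
\end{equation}
for the monodromy. We take $n\geq 2$, since for $n=1$ the map $\Phi$ is just a cyclic permutation. The Jordan blocks of $\Phi$ have size at most $n$, and at most $n-1$ for the eigenvalue $1$.

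Suppose that $f$ is convenient and non-degenerate (Definition \ref{dfn:ND}), with Newton polyhedron $\Gamma_+(f)$. Call a proper face of $\Gamma_+(f)$ \emph{interior} if its relative interior lies in $\RR_{>0}^n$. Let $q_1,\ldots,q_l$ be the interior vertices and $\gamma_1,\ldots,\gamma_{l'}$ the interior edges, and let $d_i$ and $e_i$ be their respective lattice distances from $0$. On the triangle $\Delta_i$ with base $\gamma_i$ and apex $0$, the lattice height $\height(\cdot,\gamma_i)$ is the affine function equal to $0$ on $\gamma_i$ and to $e_i$ at the apex. We abbreviate $\exp(2\pi\sqrt{-1}z)$ to $\ee(z)$. If $\lambda=\ee(k/e_i)$ with an integer $0<k<e_i$, put
\begin{equation}\label{eq:n}
\begin{split}
n(\lambda)_i={}&\sharp\{v\in\ZZ^n\cap\relint(\Delta_i)\mid \height(v,\gamma_i)=k\}\\
&+\sharp\{v\in\ZZ^n\cap\relint(\Delta_i)\mid \height(v,\gamma_i)=e_i-k\}.
\end{split}
\end{equation}

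\begin{theorem}[{\cite[Theorem 1.1]{M-T}}]\label{thm:1}
Let $f$ be convenient and non-degenerate, and let $\lambda\in\CC^*\setminus\{1\}$. For the eigenvalue $\lambda$, the map $\Phi$ has exactly
\begin{enumerate}
\item $\sharp\{q_i\mid\lambda^{d_i}=1\}$ Jordan blocks of size $n$, and
\item $\sum_{i\colon\lambda^{e_i}=1}n(\lambda)_i$ Jordan blocks of size $n-1$.
\end{enumerate}
\end{theorem}

Let $\Pi_f$ be the number of points of $\ZZ_{>0}^n$ lying on faces of $\Gamma_+(f)$ of dimension at most $1$, and put $l^*(\gamma)=\sharp(\ZZ^n\cap\relint(\gamma))$.

\begin{theorem}[{\cite[Theorem 1.2]{M-T}}]\label{thm:2}
Let $f$ be convenient and non-degenerate. For the eigenvalue $1$, the map $\Phi$ has exactly
\begin{enumerate}
\item $\Pi_f$ Jordan blocks of size $n-1$, and
\item $2\sum_\gamma l^*(\gamma)$ Jordan blocks of size $n-2$, the sum being over the compact interior faces $\gamma$ of dimension $2$.
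\end{enumerate}
\end{theorem}

Theorem \ref{thm:2} (i) is due to van Doorn-Steenbrink \cite{D-St}. The proof in \cite{M-T} rewrites the motivic Milnor fiber of Denef-Loeser as a sum over the faces of $\Gamma_+(f)$ and evaluates the terms by an equivariant Danilov-Khovanskii theory. The eigenvalue $1$ then requires a separate argument. Stapledon \cite{Stapledon} recovers both theorems from a formula for all Jordan blocks, proved by tropical geometry and weighted Ehrhart theory. Saito \cite[Corollary 3]{Saito} deduces the first three of the four formulas, without convenience, from a descent theorem for nearby cycles. Jung-Kim-Saito-Yoon \cite{JKSY} combine that theorem with toric intersection cohomology to describe all spectral pairs. Each of these four works computes the Hodge numbers of $F_0$ as a signed sum of contributions of toric strata.

Our proof is a direct count. A lattice point $v\in\ZZ_{>0}^n$ on or below the Newton boundary defines the holomorphic form $x^v\,dx/(x_1\cdots x_n\,df)$ on $\{f=t\}$. Its squared $L^2$ norm grows like $|t|^{2\alpha-2}|\log|t||^{\kappa}$, where $\alpha$ and $\kappa$ can be read off from the position of $v$. In a projective completion of the family, $\ee(\alpha)$ is an eigenvalue and $\kappa+1$ is the size of a Jordan block. These blocks and their complex conjugates exhaust the two largest sizes. So we need no motivic or nearby cycle formula, no Hodge numbers of toric hypersurfaces, no Ehrhart theory and no cancellation between faces, and the eigenvalue $1$ is treated together with the others. The two substantial results that we quote, those of Scherk \cite{Scherk} and Schmid \cite{Schmid}, do not involve Newton polyhedra. They replace the theorem, used in the four works above, that $H^{n-1}(F_0;\CC)$ has a mixed Hodge structure whose weights are given by the monodromy.

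The ingredients have the following history. Reading Hodge data of a singularity from the asymptotics of integrals is the idea of Varchenko \cite{Varchenko-2}, and Loeser \cite{Loeser} studied $L^2$ fiber integrals by means of Scherk's completion and the polarization. A general relation between weights and pole orders of such integrals is proved by Davis-L\H{o}rincz-Yang \cite{DLY}. Lemmas \ref{lem:limit} and \ref{lem:model} below are standard in substance (compare \cite{EFM} and \cite{B-J}), and we include their proofs. If weights are ignored, the role of the lattice points under the Newton boundary is also classical; see Merle-Teissier \cite{Me-Te} and Saito \cite{Saito-exp}. What we add is the two-sided estimate for linear combinations of monomial forms, and the observation that it suffices for both theorems.

Section \ref{sec:2} recalls the results of Scherk and Schmid. Section \ref{sec:3} contains the estimate, and in Section \ref{sec:4} we count the Jordan blocks.

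\section{Preliminary results on degenerations}\label{sec:2}

Throughout, $m=n-1$ and $L=-\log|t|$. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$ as $t\to0$.

\begin{definition}\label{dfn:ND}
The Newton polyhedron $\Gamma_+(f)$ is the convex hull of the sets $v+\RR_{\geq0}^n$, where $v$ runs over the exponents of $f$. We call $f$ \emph{convenient} if $\Gamma_+(f)$ meets every coordinate axis. We call $f$ \emph{non-degenerate} if, for every compact face $\gamma$, the sum $f_\gamma$ of the terms of $f$ with exponents in $\gamma$ defines a smooth reduced hypersurface (possibly empty) in $(\CC^*)^n$.
\end{definition}

The first result holds for any isolated singular point.

\begin{theorem}[Scherk \cite{Scherk}; see also \cite{S-S}]\label{thm:Scherk}
Let $P$ be a general homogeneous polynomial of sufficiently large degree $\delta$, and let $Y_t\subset\PP^n$ be the projective closure of $\{f+P=t\}$. Then the germs of $f$ and $f+P$ at $0$ differ by an analytic change of coordinates, and $Y_0$ is smooth outside $0$. For small $t\neq0$, the hypersurface $Y_t$ is smooth and the restriction to the Milnor fiber
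\[
\res\colon H^m(Y_t;\CC)\longrightarrow H^m(F_0;\CC)
\]
is surjective.
\end{theorem}

From now on $f$ is convenient and non-degenerate. We take $\delta>\deg f$ and replace $f$ by $f+P$. By convenience, this changes neither $\Gamma_+(f)$ nor the polynomials $f_\gamma$, and $v_1+\cdots+v_n<\delta$ holds on every compact face. Let $T$ be the monodromy of $H=H^m(Y_t;\CC)$ around $t=0$.

\begin{corollary}\label{cor:short}
The Jordan normal form of $\Phi$ is obtained from that of $T$ by decreasing the size of each block for the eigenvalue $1$ by one.
\end{corollary}

\begin{proof}
The family is trivial outside a Milnor ball, so $T-1$ factors as
\[
H\xrightarrow{\ \res\ }H^m(F_0;\CC)\xrightarrow{\ {\rm var}\ }H^m_c(F_0;\CC)\longrightarrow H.
\]
The variation map of an isolated singularity is bijective \cite[Theorem 2.2]{AGV}. The last arrow is Poincar\'e dual to $\res$, hence injective. Thus $\res$ induces an isomorphism $H/\ker(T-1)\simeq H^m(F_0;\CC)$ compatible with the monodromies.
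\end{proof}

Put $t=\ee(z)$ and identify all the $H^m(Y_t;\CC)$ with $H$ by parallel transport in $z$. A single-valued family of classes becomes a map $s(z)\in H$ with $s(z+1)=Ts(z)$. (The opposite convention replaces $T$ by $T^{-1}$. This has the same Jordan normal form, as $T$ is real and quasi-unipotent.) In limits and estimates, ${\rm Im}\,z\to\infty$ with ${\rm Re}\,z$ bounded, so that $|z|\asymp L$.

Write $T=T_se^N$ with $T_s$ of finite order and $N$ nilpotent commuting with $T_s$, and put $H_\lambda=\ker(T_s-\lambda)$. Let $W$ be the weight filtration of $N$ centered at $m$. Thus $NW_j\subset W_{j-2}$, and a Jordan block of size $k$ contributes one dimension to each of the weights
\begin{equation}\label{eq:weights}
m+k-1,\ m+k-3,\ \ldots,\ m-k+1.
\end{equation}
Since $N$ is skew for the cup product $Q$, we have $W_{m+k}=W_{m-k-1}^{\perp}$.

Let $\F^\bullet(z)$ and $\|\cdot\|_z$ be the Hodge filtration and the Hodge norm of $H^m(Y_t;\CC)$, the polarization being $\pm Q$ on each Lefschetz summand. We have $|Q(u,u')|\leq\|u\|_z\|u'\|_z$. For a holomorphic $m$-form $\omega$ we have $\|\omega\|_z^2=\int_{Y_t}|\omega|^2$, where $|\omega|^2=|\omega\wedge\overline{\omega}|$.

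\begin{theorem}[{Schmid \cite[(4.9), (6.16) and (6.6)]{Schmid}}]\label{thm:Schmid}
The following hold.
\begin{enumerate}
\item The limit $\F^\bullet=\lim e^{-zN}\F^\bullet(z)$ exists, and $(W,\F)$ is a mixed Hodge structure on $H$ preserved by $T_s$.
\item If $u\in W_{m+j}$, then $\|u\|_z^2=O(L^j)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:limit}
Let $s$ be a holomorphic family of holomorphic $m$-forms on the $Y_t$, $t\neq0$, such that $\int_{Y_t}|s|^2\asymp|t|^{2\beta}L^k$ with $\beta\in\QQ$ and $k\in\ZZ$. Then $u(z)=\ee(-\beta z)e^{-zN}s(z)$ has a limit $u_\infty\in\F^m\cap H_{\ee(\beta)}$, and $u_\infty\in W_{m+k}\setminus W_{m+k-1}$.
\end{lemma}

\begin{proof}
Expanding the exponential and using Theorem \ref{thm:Schmid} (ii), we get
\begin{equation}\label{eq:twist}
\|e^{zN}u'\|_z=O(L^{j/2})\qquad(u'\in W_{m+j}).
\end{equation}
By assumption $\|e^{zN}u(z)\|_z\asymp L^{k/2}$. Hence
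\begin{equation}\label{eq:pair}
Q(u(z),u')=Q(e^{zN}u(z),e^{zN}u')=O(L^{(k+j)/2})\qquad(u'\in W_{m+j}).
\end{equation}
Since $u(z+1)=\ee(-\beta)T_su(z)$, the map $u$ is a holomorphic function of $t^{1/\ell}$ for some integer $\ell>0$. By \eqref{eq:pair} it grows at most like a power of $L$, so its singularity is removable: $u(z)=u_\infty+O(|t|^{1/\ell})$. Passing to the limit, we find $T_su_\infty=\ee(\beta)u_\infty$ and $u_\infty\in\F^m$. The case $j=-k-1$ of \eqref{eq:pair} gives $u_\infty\in W_{m-k-1}^\perp=W_{m+k}$. If $u_\infty$ were in $W_{m+k-1}$, then \eqref{eq:twist} would give $\|e^{zN}u(z)\|_z=O(L^{(k-1)/2})$, a contradiction.
\end{proof}

\section{Norms of monomial forms}\label{sec:3}

For $v\in\ZZ_{>0}^n$, let $\nu(v)>0$ be the largest number such that $v/\nu(v)\in\Gamma_+(f)$, and let $\gamma_v$ be the face containing $v/\nu(v)$ in its relative interior. For $\rho\in\RR_{\geq0}^n$, let $a(\rho)$ be the minimum of $\langle\rho,\cdot\rangle$ on $\Gamma_+(f)$. Then
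\begin{equation}\label{eq:ineq}
\langle\rho,v\rangle\geq\nu(v)a(\rho),\quad\text{with equality if and only if }\rho\in C_v,
\end{equation}
where $C_v$ is the normal cone of $\gamma_v$, of dimension $n-\dim\gamma_v$. In particular $a>0$ on $C_v\setminus\{0\}$. By convenience $a$ vanishes on $\partial\RR^n_{\geq0}$, so $C_v\setminus\{0\}\subset\RR_{>0}^n$ and $\gamma_v$ is compact.

\begin{definition}
For $v\in\ZZ_{>0}^n$ we put $\alpha(v)=\min\{\nu(v),1\}\in\QQ\cap(0,1]$ and
\[
\kappa(v)=\begin{cases}
n-1-\dim\gamma_v&(\nu(v)<1),\\
n-\max\{\dim\gamma_v,1\}&(\nu(v)=1),\\
0&(\nu(v)>1).
\end{cases}
\]
\end{definition}

The set $A=\{v\in\ZZ_{>0}^n\mid v_1+\cdots+v_n<\delta\}$ contains every $v\in\ZZ_{>0}^n$ with $\nu(v)\leq1$. To a polynomial $g$ with exponents in $A$ we attach the forms
\[
\Omega_g=g\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n},\qquad
\omega_g(t)=\frac{\Omega_g}{df}\Big|_{Y_t}={\rm Res}_{Y_t}\frac{\Omega_g}{f-t}.
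\]
Here $g/(x_1\cdots x_n)$ is an arbitrary polynomial of degree at most $\delta-n-1$. So by adjunction $g\mapsto\omega_g(t)$ is an isomorphism onto $H^0(Y_t,\Omega^m_{Y_t})$ for $t\neq0$, and
\begin{equation}\label{eq:genus}
\dim\F^m=\sharp A.
\end{equation}
Away from the point $0\in Y_0$, the forms $\omega_g(t)$ are holomorphic and vary holomorphically with $t$, also at $t=0$. Moreover $\omega_g(0)\neq0$ if $g\neq0$, because $f$ is reduced and $\deg g<\deg f$.

We first estimate the integral in a local model.

\begin{lemma}\label{lem:model}
On a polydisc $U$ centered at $0\in\CC^n$, consider
\[
\psi=w_1^{a_1}\cdots w_r^{a_r},\qquad\Omega=w_1^{b_1-1}\cdots w_r^{b_r-1}\,dw_1\wedge\cdots\wedge dw_n,
\]
where $r\geq1$ and $a_i,b_i$ are positive integers. Suppose that $b_i\geq\alpha a_i$ for all $i$, with equality for exactly $k$ indices. Then $I(t)=\int_{U\cap\{\psi=t\}}|\Omega/d\psi|^2$ satisfies $I(t)\asymp|t|^{2\alpha-2}L^{k-1}$ if $k\geq1$, and $I(t)=O(|t|^{2\alpha-2})$ if $k=0$.
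\end{lemma}

\begin{proof}
The second assertion follows from the first, applied to $\min_i b_i/a_i>\alpha$. For the first, we may assume that $U$ is the unit polydisc and $b_1=\alpha a_1$. On the fiber,
\[
\frac{\Omega}{d\psi}=\frac{w_1^{b_1}\cdots w_r^{b_r}}{a_1t}\,\frac{dw_2}{w_2}\wedge\cdots\wedge\frac{dw_r}{w_r}\wedge dw_{r+1}\wedge\cdots\wedge dw_n.
\]
Put $s_i=-\log|w_i|$ for $2\leq i\leq r$. Forgetting $w_1$ makes the fiber an $a_1$-sheeted covering of the region $\sum a_is_i<L$. So $I(t)$ is a positive constant times
\[
|t|^{2\alpha-2}\int_{s_i>0,\ \sum a_is_i<L}\ \prod_{i=2}^re^{-2(b_i-\alpha a_i)s_i}\,ds_2\cdots ds_r.
\]
The domain lies between the cubes $(0,cL)^{r-1}$ and $(0,L)^{r-1}$ for some $c>0$. Over either cube the integral is a product, in which $k-1$ factors are $\asymp L$ and the others are $\asymp1$.
\end{proof}

\begin{proposition}\label{prp:key}
Let $g\neq0$ be a polynomial whose exponents $v$ lie in $A$ and all have the same value $\alpha(v)=\alpha$. Let $\kappa$ be the largest of their numbers $\kappa(v)$. Then
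\[
\int_{Y_t}|\omega_g(t)|^2\asymp|t|^{2\alpha-2}L^{\kappa}.
\]
\end{proposition}

\begin{proof}
We use the usual toric resolution \cite{Varchenko-1}. A smooth subdivision $\Sigma$ of the normal fan of $\Gamma_+(f)$ gives a proper map $\pi\colon X_\Sigma\to\CC^n$, which is an isomorphism over $(\CC^*)^n$. Since $Y_t\setminus(\CC^*)^n$ has measure zero in $Y_t$, we may integrate on $X_\Sigma$. The set $\pi^{-1}(0)$ is the union of the orbits $O_\sigma$ of the cones $\sigma\in\Sigma$ meeting $\RR_{>0}^n$.

Let $\rho_1,\ldots,\rho_j$ be the primitive generators of such a cone, and complete them to the generators $\rho_1,\ldots,\rho_n$ of a maximal cone. In the corresponding chart, $O_\sigma$ is given by $w_1=\cdots=w_j=0$ and $w_{j+1}\cdots w_n\neq0$, and
\begin{equation}\label{eq:chart}
x^v=\prod_{i=1}^nw_i^{\langle\rho_i,v\rangle},\qquad
\Omega_{x^v}=\pm x^v\bigwedge_{i=1}^n\frac{dw_i}{w_i},\qquad
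f=h\prod_{i=1}^jw_i^{a(\rho_i)}
\end{equation}
with $h$ a polynomial. Up to a monomial, $h|_{O_\sigma}$ is $f_\gamma$, where $\gamma$ is the compact face on which $\rho_1,\ldots,\rho_j$ all attain their minima.

Let $p\in O_\sigma$. If $h(p)\neq0$, we absorb a root of $h$ into some $w_i$ with $i\leq j$ and $a(\rho_i)>0$. If $h(p)=0$, then by non-degeneracy $w_1,\ldots,w_j,h$ are part of a coordinate system at $p$. In both cases, near $p$, the function $f$ is a monomial $\psi$ and $\Omega_{x^v}$ is a holomorphic multiple of a form $\Omega$ as in Lemma \ref{lem:model}. The pairs $(a_i,b_i)$ are
\begin{equation}\label{eq:pairs}
\big(a(\rho_i),\langle\rho_i,v\rangle\big)\ \text{ for } i\leq j\text{ with }a(\rho_i)>0,
\quad\text{and }(1,1)\text{ if }h(p)=0.
\end{equation}

\medskip\noindent\emph{Upper bound.} By the triangle inequality we may assume $g=x^v$. By \eqref{eq:ineq}, all the pairs \eqref{eq:pairs} satisfy $b_i\geq\alpha a_i$. Those of the first kind give no equality if $\nu(v)>1$, and at most $\dim C_v=n-\dim\gamma_v$ equalities otherwise. The pair $(1,1)$ gives an equality only if $\alpha=1$. As there are at most $n$ pairs, the number of equalities is at most $\kappa(v)+1$ in every case. So Lemma \ref{lem:model} gives the required bound near each point of $\pi^{-1}(0)$, and hence, by properness, over a ball around $0$. Outside this ball the integral stays bounded. This suffices, since $\alpha\leq1$ and $\kappa\geq0$.

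\medskip\noindent\emph{Lower bound.} If $\nu(v)>1$ for all exponents of $g$, then $\alpha=1$ and $\kappa=0$, and the bound follows from $\omega_g(0)\neq0$. Otherwise, among the exponents with $\nu(v)=\alpha$, choose one for which $\gamma=\gamma_v$ has the least dimension. Then $\kappa(v)=\kappa$. Take a cone $\sigma\in\Sigma$ contained in $C_v$ and of the same dimension $j=n-\dim\gamma$. The face associated to $\sigma$ is $\gamma$, and $a(\rho_i)>0$ for $i\leq j$.

By \eqref{eq:ineq}, every exponent $v'$ of $g$ satisfies
\[
\langle\rho_i,v'\rangle\geq\alpha a(\rho_i)=\langle\rho_i,v\rangle\qquad(1\leq i\leq j),
\]
with equality for all $i$ exactly when $v'\in\alpha\gamma$. Hence $g=x^v\varphi$ with $\varphi$ regular near $O_\sigma$. Up to a monomial, $\varphi|_{O_\sigma}$ is the sum $g_0\neq0$ of the terms of $g$ with exponents in $\alpha\gamma$. By the choice of $v$, all these exponents lie in $\relint(\alpha\gamma)$. We now choose a point $p\in O_\sigma$ with $\varphi(p)\neq0$.

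If $\alpha<1$ or $\dim\gamma=0$, then $\kappa+1=j$, and we take any $p$ with $\varphi(p)h(p)\neq0$.

If $\alpha=1$ and $\dim\gamma\geq1$, then $\kappa+1=j+1$, and we take $p$ with $h(p)=0\neq\varphi(p)$. Such a point exists. Indeed, otherwise $g_0$ vanishes on the reduced hypersurface $\{f_\gamma=0\}\subset(\CC^*)^n$, so $f_\gamma$ divides $g_0$ as a Laurent polynomial. The Newton polytope of $g_0$ then contains a translate of $\gamma$, which is impossible for a subset of $\relint(\gamma)$.

In both cases $\Omega_g$ is, near $p$, a unit times the form $\Omega$ of Lemma \ref{lem:model}, and \eqref{eq:pairs} consists of $\kappa+1$ pairs, all with $b_i=\alpha a_i$. So a neighborhood of $p$ alone contributes $\asymp|t|^{2\alpha-2}L^\kappa$ to the integral.
\end{proof}

\section{Jordan blocks of Milnor monodromies}\label{sec:4}

Put $h^{p,q}_\lambda=\dim\Gr_\F^p\Gr^W_{p+q}H_\lambda$. The two main theorems are consequences of the following count.

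\begin{theorem}\label{thm:edge}
For $0<\alpha\leq1$ and $k\in\ZZ$ we have
\[
h^{m,k}_{\ee(\alpha)}=\sharp\{v\in A\mid\alpha(v)=\alpha,\ \kappa(v)=k\}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{prp:key}, Lemma \ref{lem:limit} applies to $s=\omega_{x^v}$ with $\beta=\alpha(v)-1$. Let $u_v\in\F^m\cap H_{\ee(\alpha(v))}$ be the limit. For fixed $\beta$ the limit is linear in $s$. So the same two results show that every non-trivial combination of the $u_v$ with $\alpha(v)=\alpha$ satisfies
\begin{equation}\label{eq:adapted}
\sum c_vu_v\in W_{m+\kappa}\setminus W_{m+\kappa-1},\qquad\kappa=\max\{\kappa(v)\mid c_v\neq0\}.
\end{equation}
In particular it is non-zero. Different $\alpha\in(0,1]$ give different eigenvalues, so all the $u_v$ $(v\in A)$ are linearly independent. By \eqref{eq:genus} they form a basis of $\F^m$. By \eqref{eq:adapted}, those with $\alpha(v)=\alpha$ and $\kappa(v)\leq k$ then form a basis of $\F^m\cap W_{m+k}\cap H_{\ee(\alpha)}$. Since $\F^{m+1}=0$, the formula follows.
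\end{proof}

We have $h^{p,q}_\lambda=h^{q,p}_{\overline\lambda}$, and these numbers vanish unless $p,q\leq m$. Thus all weights are at most $2m$. By \eqref{eq:weights}, the numbers $J_k(\lambda)$ of Jordan blocks of $T$ with size $k$ and eigenvalue $\lambda$ vanish for $k>n$ and satisfy
\begin{equation}\label{eq:J}
\begin{split}
J_n(\lambda)&=\dim\Gr^W_{2m}H_\lambda=h^{m,m}_\lambda,\\
J_{n-1}(\lambda)&=\dim\Gr^W_{2m-1}H_\lambda=h^{m,m-1}_\lambda+h^{m,m-1}_{\overline\lambda}.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
All the numbers in question vanish unless $\lambda$ is a root of unity, so let $\lambda=\ee(\alpha)$ with $0<\alpha<1$. By Corollary \ref{cor:short}, $\Phi$ and $T$ have the same blocks for $\lambda$. We apply Theorem \ref{thm:edge} to \eqref{eq:J}.

(i) $J_n(\lambda)$ counts the $v\in\ZZ_{>0}^n$ with $\nu(v)=\alpha$ and $\dim\gamma_v=0$, that is, the lattice points of the form $\alpha q_i$. Since $q_i$ is $d_i$ times a primitive vector, $\alpha q_i$ is a lattice point exactly when $\lambda^{d_i}=1$.

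(ii) $h^{m,m-1}_\lambda$ counts the $v\in\ZZ_{>0}^n$ with $\nu(v)=\alpha$ and $\dim\gamma_v=1$. These are the lattice points of height $e_i(1-\alpha)$ in the triangles $\relint(\Delta_i)$. Likewise $h^{m,m-1}_{\overline\lambda}$ counts those of height $e_i\alpha$. Heights of lattice points are integers, so $\Delta_i$ contributes only if $\lambda^{e_i}=1$. In that case it contributes $n(\lambda)_i$ to $J_{n-1}(\lambda)$, by \eqref{eq:n}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) By Corollary \ref{cor:short} the number we want is $J_n(1)=h_1^{m,m}$. Since $m\geq1$, Theorem \ref{thm:edge} shows that it counts the $v\in\ZZ^n_{>0}$ with $\nu(v)=1$ and $\dim\gamma_v\leq1$. There are $\Pi_f$ of them.

(ii) For $n=2$ there are no blocks of size $0$ and no compact faces of dimension $2$. For $n\geq3$ the number we want is $J_{n-1}(1)=2h_1^{m,m-1}$. Since $m-1\geq1$, the number $h_1^{m,m-1}$ counts the $v\in\ZZ^n_{>0}$ with $\nu(v)=1$ and $\dim\gamma_v=2$. There are $\sum_\gamma l^*(\gamma)$ of them.
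\end{proof}

\begin{remark}
The proof shows why the two largest sizes have such simple formulas: by \eqref{eq:J} they involve only $\F^m$ and its complex conjugate. The next size involves $h^{m-1,m-1}_\lambda$, which Theorem \ref{thm:edge} does not compute. For the smaller blocks we refer to the algorithm in \cite[Section 4]{M-T} and to the formulas in \cite{Stapledon} and \cite{JKSY}.
\end{remark}

\end{document}
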